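# A continuum of non-thermal fixed points and their basins for the same microscopic Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two initial conditions of a spinor Bose gas have been observed to lead to two different non-thermal fixed points. How many such fixed points one Hamiltonian admits, and which states evolve to which, has remained open. Here, we address both questions for the one-dimensional spin-1 gas in the easy-plane phase, treated as a closed classical field theory at fixed couplings and density. We prove that every coarsening exponent and every scaling function occurs, to any accuracy and over arbitrarily long scaling windows. For a class of dilute kink gases with uncorrelated positions and velocities, we determine all fixed points with exponent $0<\beta<1$ and give necessary and sufficient conditions for their basins. These fixed points form a two-parameter family with Lévy-stable scaling functions. A classification of universal dynamics must therefore include the initial condition.

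---

Near a continuous phase transition, symmetry, dimension and conservation laws select a small set of critical exponents [1]. Non-thermal fixed points (NTFPs) carry this idea to isolated systems far from equilibrium, whose correlations can evolve for a long time by a mere rescaling of space [2,3]. Such scaling has been measured in several atomic gases [4–6].

Far from equilibrium, the Hamiltonian need not fix the exponents. After numerical indications in two dimensions [7], Lannig *et al.* [8] observed two NTFPs in a spin-1 condensate, with $\beta\approx0.54$ and $\beta\approx0.28$. The two preparations differed in their excitations, but also by a factor of four in atom number and slightly in the Zeeman shift. The authors left open the structure of the basins and the role of the initial condition in defining universality classes.

Since then, diffusive and subdiffusive scaling have been found numerically in an effective double sine-Gordon model, for different couplings and initial states [9]. A critical fixed point between thermalization and coarsening has been identified [10], while experiments on scalar quasi-one-dimensional gases point to a single large basin [11]. In dissipative phase ordering [12,13] and in coagulation [14], scaling is known to depend on long-range features of the initial data. To our knowledge, no corresponding theorem exists for the Hamiltonian dynamics of a Bose gas.

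In this work, we prove that the Hamiltonian of Ref. [8] has a continuum of NTFPs at one and the same density. We then determine their basins exactly within a class of initial conditions (ICs). All proofs are given in the Supplemental material.

We set $\hbar$ and the atomic mass to one, remove the linear Zeeman shift by a rotation, and consider

$$H=\int dx\Big[\tfrac12\sum_{j=0,\pm1}|\partial_x\psi_j|^2+q(n_{+1}+n_{-1})+\tfrac{c_0}{2}n^2+\tfrac{c_1}{2}|\mathbf F|^2\Big]\tag{1}$$

on a ring. The fields obey the Gross–Pitaevskii equations $i\partial_t\psi_j=\delta H/\delta\psi_j^*$. Throughout, the couplings and the mean density $\bar n$ are fixed, with $c_1<0$ and

$$0<q<2\bar n\min(|c_1|,\,c_0+c_1),\qquad q\neq q_*=\frac{2\bar n|c_1|(c_0+c_1)}{2c_0+c_1}.\tag{2}$$

For $^{87}$Rb this is the whole easy-plane phase [15], apart from one value of $q$, which any small change of density avoids.

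The order parameter $F_\perp=F_x+iF_y$ has a ground-state length $\bar F$. Its correlator and structure factor are

$$C(x,t)=\langle F_\perp^*(0,t)F_\perp(x,t)\rangle/\bar F^2=\int dk\,f(k,t)\,e^{ikx}.$$

At an NTFP with conserved spin length, $f(k,t)=t^\alpha f_s(t^\beta k)$ with $\alpha=\beta$.

Our first result describes which evolutions are possible. Let $\Phi(x,t)$, $t\ge0$, be any continuous real random field whose equal-time increments are stationary in $x$. Define

$$C_\Phi(x,t)=\big\langle e^{i[\Phi(x,t)-\Phi(0,t)]}\big\rangle .$$

**Theorem 1.** *Assume (2). For every such $\Phi$ and all $L,\delta>0$, there are a ring, units $\ell_0,t_0$, and a translation-invariant ensemble of smooth solutions of mean density $\bar n$ such that*

$$|C(\ell_0x,t_0t)-C_\Phi(x,t)|\le\delta\qquad\text{for }|x|\le L,\ 0\le t\le L.\tag{3}$$

*During this time, $n$, $|F_\perp|$ and $F_z$ stay within $\delta\bar n$ of their ground-state values. The estimate persists under sufficiently small smooth perturbations of the initial states. Any finite number of fields $\Phi$ can be realized on the same ring, with the same atom number and units.*

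For example, take $\Phi=kx/(1+t)^\beta$, with $k$ drawn from an arbitrary probability density $f_s$. This gives scaling with any prescribed $\beta>0$ and $f_s$. The Hamiltonian alone thus restricts neither of them.

The solutions are dilute gases of shallow kinks, which travel at slightly different velocities near the speed of spin sound. Each kink advances the Larmor phase by a small angle, and a uniform background winding cancels their mean effect. Random-soliton models of NTFPs [16] tie the coherence length to the soliton density, so that coarsening requires solitons to decay. In the present gas no kink is lost. Order grows because free streaming evens out the fluctuations of the kink density.

An arbitrary $\Phi$ requires finely tuned correlations between the positions and velocities of the kinks. To find attractors, we now exclude such correlations. Let the kinks of relative velocity $V$ initially carry the winding density $G(V)[M+\varphi_0'(x)]$. Here, $G$ is a smooth probability density supported in $[-1,1]$, $-M$ is the background winding, and $\varphi_0$ is the initial Larmor phase. The proof of Theorem 1 shows that this gas obeys (3) with

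$$\Phi(x,t)=\int dV\,G(V)\,\varphi_0(x-Vt).\tag{4}$$

We build the initial phase from independent random twists,

$$\varphi_0(x)=\int[K(x-y)-K(-y)]\,d\mathcal L(y).\tag{5}$$

The noise $\mathcal L$ is a nonzero symmetric Lévy process, $\langle e^{i\xi\mathcal L(y)}\rangle=e^{-|y|\Lambda(\xi)}$. It consists of a Brownian part and of Poisson-distributed twists. We denote by $N(h)$ the number of twists per unit length whose strength exceeds $h$ in modulus.

The twist profile is $K=K_0*\omega$. Here $K_0(y)=y^\gamma$ for $y>0$ and $K_0=0$ otherwise, with $-1<\gamma<1/2$. The core $\omega$ is any smooth, compactly supported function of unit integral. For $\gamma=0$ a twist is a local phase step, while $\gamma\ne0$ gives long-range correlated windings. To make (5) a continuous process, we assume $\Lambda(\xi)\le\text{const}\,|\xi|^p$ near zero for some $p>1$ with $p(1-\gamma)>1$.

We call an IC *attracted* to the fixed point $(\beta,f_s)$ if

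$$C_\Phi(t^\beta x,t)\to\int dk\,f_s(k)e^{ikx}\qquad(t\to\infty)$$

for all $x$, where $f_s$ is a probability distribution not concentrated at $k=0$. By Theorem 1, the microscopic dynamics follows this approach for as long as desired.

**Theorem 2.** *Let $0<\beta<1$ and $Q=K_0*G'$. The IC (5) is attracted to a fixed point with exponent $\beta$ if and only if*

$$\beta=1-\gamma-1/\mu\tag{6}$$

*and one of the following holds:*

*(a) $\mu=2$ and $\mathcal L$ has finite variance;*

*(b) $1<\mu<2$ and $h^\mu\int dV\,N\big(h/|Q(V)|\big)$ has a finite, nonzero limit as $h\to\infty$.*

*The scaling function is then the symmetric stable density*

$$f_s(k)=\int\frac{dx}{2\pi}\,e^{-ikx-A|x|^\mu},\qquad A>0.\tag{7}$$

*Every pair $(\beta,\mu)\in(0,1)\times(1,2]$ occurs.*

Condition (b) holds, in particular, whenever $N(h)\sim\text{const}\,h^{-\mu}$. Within such a basin, the velocity distribution, the core shape and the statistics of weak twists affect only the scale $A$. The basins are thus domains of attraction in the sense of the central limit theorem, whose kinship with the renormalization group is well known [17].

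For $\mu<2$, the function (7) has an infrared plateau and a tail $|k|^{-\zeta}$ with $\zeta=1+\mu$. Local twists therefore obey

$$\beta=\frac{\zeta-2}{\zeta-1},\qquad2<\zeta<3.\tag{8}$$

All local twists of finite variance share one basin, with $\beta=1/2$ and a Gaussian $f_s$.

One evolution can also visit several fixed points, a possibility raised in Ref. [8]. Take $\gamma=0$ and $\Lambda=\xi^2+\nu|\xi|^{4/3}$ with $\nu\ll1$. For $1+|x|\ll t$, Eq. (S15) gives

$$-\ln C_\Phi\simeq\frac{x^2}{t}\int G^2+\nu\,\frac{|x|^{4/3}}{t^{1/3}}\int G^{4/3}.$$

The system scales with $\beta=1/2$ for $1\ll t\ll\nu^{-3}$ and with $\beta=1/4$ afterwards.

The measured pairs $(\beta,\zeta)=(0.54,2.51)$ and $(0.28,2.87)$ [8] lie in the family (6), at $\gamma\approx-0.20$ and $0.19$. This does not identify the mechanism of the experiment, which is far more strongly excited than our ensembles.

Our statements concern classical fields, without quantum noise. Each microscopic ensemble scales over a finite window, as expected for a transient NTFP. The ring and the units depend on that window, and we give no bound on their size. The classification of basins is complete for the ICs (5), and makes no claim about other ICs.

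In summary, a single spin-1 Hamiltonian at fixed density supports a continuum of NTFPs, with basins determined by the range and the tail statistics of the initial phase twists. Universality far from equilibrium is here a joint property of the Hamiltonian and of a class of initial states.

---

# Supplemental material

## Long-Wave Dynamics

The Gardner equation has been derived formally for spin waves in two-component condensates [18,19]. We need it for the spin-1 gas, with an error bound that controls Larmor phases of order one. We use the relative-energy method [20]. As in rigorous KdV limits of the scalar condensate [21], the bound rests on the conservation of energy and momentum.

**Equations of Motion**

Let $g=|c_1|$, $s=n_{+1}+n_{-1}$, $m=F_z$ and $d=n_0-s$, and write

$$\psi_{\pm1}=\sqrt{(s\pm m)/2}\;e^{i(\theta\mp\varphi)},\qquad\psi_0=\sqrt{n_0}\,e^{i(\theta+\chi)}.$$

Then $F_\perp=\sqrt{2n_0}\,e^{i\varphi}(\sqrt{n_{+1}}\,e^{i\chi}+\sqrt{n_{-1}}\,e^{-i\chi})$. With $u=\varphi'$ and $v=\theta'$, the energy density is

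$$\begin{aligned}\mathcal H={}&\tfrac12nv^2+\tfrac12su^2-muv+n_0v\chi'+\tfrac12n_0\chi'^2+\sum_j\frac{n_j'^2}{8n_j}\\&+qs+\tfrac12c_0n^2-\tfrac12gm^2-gn_0\big(s+\sqrt{s^2-m^2}\cos2\chi\big).\end{aligned}\tag{S1}$$

We use $W=(m,u,n,v,n_0,\chi)$ as independent variables. With subscripts on $H$ denoting functional derivatives,

$$\dot m=H_u',\quad\dot u=H_m',\quad\dot n=-H_v',\quad\dot v=-H_n',\quad\dot n_0=H_\chi,\quad\dot\chi=-H_{n_0}.\tag{S2}$$

This has the form $\dot W=\mathcal J\,\delta H/\delta W$ with a constant skew-adjoint operator $\mathcal J$.

Let $c^2=q/2$ and $c_d^2=(c_0-g)\bar n$. The second line of (S1) equals

$$c^2n+\tfrac12(c_0-g)n^2+\tfrac12gd^2-c^2d+\frac{gd\,m^2}{2s}+\frac{gn_0m^4}{8s^3}+2gn_0s\chi^2+O(m^6,m^2\chi^2,\chi^4).$$

The ground state, marked by bars, has $m=\chi=0$ and $g\bar d=c^2$. Condition (2) implies $c^2<g\bar n$ and $c^2<c_d^2$. We define

$$\rho=\frac{c^2}{c_d^2-c^2},\qquad\lambda=1-4(1+\rho)\frac{\bar s}{\bar n}.$$

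Then $\lambda+2\rho=q(1+\rho)/(g\bar n)-1$, which vanishes only at $q=q_*$.

**Lemma 1.** *Let $B$ be real, and let $U$ be a smooth solution of*

$$U_T=\partial_X\big(U_{XX}+3BU^2-2\lambda U^3\big)\tag{S3}$$

*on a ring, for $0\le T\le T_1$. Let the constant $b$ satisfy $\oint(b+U)\,dX\in2\pi\mathbb Z$. Put $X=\varepsilon(x-ct)$ and $T=\varepsilon^3t/(8c)$. For small $\varepsilon$ there is a solution of the Gross–Pitaevskii equations with mean density $\bar n$ such that, uniformly for $T\le T_1$,*

$$F_\perp=\bar F\exp\Big(i\int^X(b+U)\,dX\Big)+O(\varepsilon),\qquad n-\bar n,\ m=O(\varepsilon),$$

*up to a time-dependent translation and global phase. The same holds for all smooth initial states in a small $H^1$ neighborhood.*

The proof takes up the next two paragraphs.

**Approximate Solution**

For a constant $a$ and an unknown $w(X,T)$, put $z=a-w$ and

$$u=\varepsilon w,\qquad m=\varepsilon\bar sz/c+\varepsilon^3m_3,\qquad\chi=\varepsilon^3\chi_3+\varepsilon^5\chi_5,$$

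$$(n,v,d)=(\bar n,0,\bar d)+\varepsilon^2(n_2,v_2,d_2)+\varepsilon^4(n_4,v_4,d_4).$$

The equations for $m,u,\chi$ then contain only even powers of $\varepsilon$, and the others only odd powers. The equations for $m$ and $u$ hold at order $\varepsilon^2$.

Let $\doteq$ denote equality up to a constant. The $\chi$ equation at order $\varepsilon^2$ and the $n,v$ equations at order $\varepsilon^3$ read

$$gd_2=\frac{w^2-z^2}{4}-\frac{g\bar sz^2}{2c^2},\qquad cn_2\doteq\bar nv_2-\frac{\bar szw}{c},\qquad cv_2\doteq\frac{c_d^2n_2}{\bar n}+\frac{w^2-z^2}{4}.$$

Since $w^2-z^2\doteq2aw$, the last two give

$$c^2n_2\doteq\rho\big(\bar szw-\tfrac12\bar naw\big),\qquad cv_2\doteq(1+\rho)\frac{\bar s}{\bar n}zw-\tfrac12\rho aw.\tag{S4}$$

We fix the constants by $\oint n_2=\oint v_2=0$. They do not depend on $T$, because (S6) below conserves $\oint w$ and $\oint w^2$.

With $s_2=(n_2-d_2)/2$, the equations for $m$ and $u$ at order $\varepsilon^4$ are

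$$\frac{\bar sz_T}{8c^2}-c\,\partial_Xm_3=\partial_X\Big(s_2w-\frac{\bar szv_2}{c}\Big),$$

$$\frac{w_T}{8c}=\partial_X\Big(\frac{c^2m_3}{\bar s}+\frac{gd_2z}{c}-\frac{cs_2z}{\bar s}-wv_2+\frac{g\bar n_0z^3}{2c^3}-\frac{z_{XX}}{4c}\Big).$$

Eliminating $m_3$ and inserting $d_2$ yields

$$w_T=\partial_X\Big[w_{XX}+(w^2-z^2)z+2z^3+4c(z-w)v_2-\frac{4c^2as_2}{\bar s}\Big].\tag{S5}$$

Up to terms affine in $w$, the four nonlinear terms are, in order,

$$-2aw^2,\qquad-2w^3+6aw^2,\qquad4(1+\rho)\frac{\bar s}{\bar n}(2w^3-3aw^2)+4\rho aw^2,\qquad(2\rho-1)aw^2.$$

Hence

$$w_T=\partial_X\big[w_{XX}-2\lambda w^3+3(\lambda+2\rho)aw^2+\text{const}\cdot w\big].\tag{S6}$$

For $w=b+U$ this is (S3) up to a uniform drift, with $B=(\lambda+2\rho)a-2\lambda b$. Since $q\ne q_*$, any $B$ can be obtained by choosing $a$.

The remaining coefficients follow in turn:

1. The $m$ equation at order $\varepsilon^4$ gives a periodic $m_3$, since $z_T$ has zero mean.
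2. The $n_0$ equation at order $\varepsilon^3$ gives $\chi_3$, which enters with coefficient $4g\bar n_0\bar s\neq0$.
3. The $\chi$ equation at order $\varepsilon^4$ gives $d_4$.
4. The $n,v$ equations at order $\varepsilon^5$ form a linear system for $\partial_X(n_4,v_4)$ with determinant proportional to $c_d^2-c^2$. Its sources are $X$ derivatives, together with $\partial_Tn_2$ and $\partial_Tv_2$, and so have zero mean. We take the periodic solution of zero mean.
5. The $n_0$ equation at order $\varepsilon^5$ gives $\chi_5$.

The resulting $W^a$ solves (S2) up to a defect that is $O(\varepsilon^6)$ together with its $X$ derivatives. It has mean density $\bar n$, $\oint v\,dx=0$ and $\oint u\,dx\in2\pi\mathbb Z$, so it defines single-valued fields $\psi_j$.

**Error Estimate**

We pass to the frame of velocity $c-\Gamma\varepsilon^2$, with $\Gamma$ to be chosen. The dynamics is then generated by $H-(c-\Gamma\varepsilon^2)P$, where $P=\int(nv-mu+n_0\chi')\,dx$. We write its density as $e(Z)$, with

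$$Z=(m,Y),\qquad Y=(\ell,m',v,n-\bar n,n',n_0-\bar n_0,n_0',\chi,\chi'),\qquad\ell=u+cm/\bar s.$$

Near the ground state, $e$ is smooth in $(m,n,n_0,\chi)$, and it is a quadratic polynomial in the other entries. It is even under $(m,\ell,m')\to-(m,\ell,m')$.

For the approximate solution $Z^a$, the entries $m$ and $\ell$ are $O(\varepsilon)$ and the others are $O(\varepsilon^2)$. Because $\ell=\varepsilon a+O(\varepsilon^3)$ with $a$ constant, in this frame

$$\partial_tm^a=O(\varepsilon^4),\qquad\partial_tY^a=O(\varepsilon^5).\tag{S7}$$

For an exact solution $Z=Z^a+\delta Z$, define

$$|\delta Z|_\varepsilon^2=\varepsilon^2\delta m^2+|\delta Y|^2,\qquad\|\delta Z\|^2=\int|\delta Z|_\varepsilon^2\,dx,$$

$$E=\int\big[e(Z)-e(Z^a)-De(Z^a)\,\delta Z\big]dx.$$

*Positivity.* Take first $\Gamma=0$. After one integration by parts, the quadratic part of $e$ at the ground state is

$$\begin{aligned}&\tfrac12\bar s\ell^2+\frac{m'^2}{8\bar s}+\Big[\tfrac12\bar n\tilde v^2-c\tilde v\,\delta n+\frac{c_d^2\,\delta n^2}{2\bar n}\Big]+\Big[\frac{\tilde n'^2}{8s_r}+c\tilde n'\chi+2g\bar ns_r\chi^2\Big]\\&\quad+\tfrac12g\,\delta d^2+\tfrac12s_r\chi'^2+\frac{\delta n'^2}{8\bar n},\end{aligned}$$

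where $\tilde v=v+\bar n_0\chi'/\bar n$, $\tilde n=\delta n_0-\bar n_0\delta n/\bar n$ and $s_r=\bar n_0\bar s/\bar n$. The two brackets are positive definite because $c^2<c_d^2$ and $c^2<g\bar n$, respectively. The form thus depends on $Y$ only and is at least $k_0|Y|^2$ for some $k_0>0$.

At $Z^a$, the coefficient of $\delta m^2$ changes by $O(\varepsilon^2)$, by parity. All other coefficients change by $O(\varepsilon)$. The term $\Gamma\varepsilon^2P$ adds

$$\Gamma\varepsilon^2\big(c\,\delta m^2/\bar s-\delta m\,\delta\ell+\delta n\,\delta v+\delta n_0\,\delta\chi'\big).$$

For $\Gamma\varepsilon\le1$, the quadratic part of $E$ is therefore at least

$$\int\Big[(k_0-C\varepsilon)|\delta Y|^2-C\varepsilon|\delta m||\delta Y|+(\Gamma c/\bar s-C)\varepsilon^2\delta m^2\Big]dx.$$

Here and below, $C$ denotes constants independent of $\varepsilon$, and in this formula also of $\Gamma$. For a sufficiently large fixed $\Gamma$, the quadratic part is comparable to $\|\delta Z\|^2$.

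*Remainders.* Suppose that $\|\delta Z\|\le\varepsilon^2$. The one-dimensional Sobolev inequality bounds $\delta m,\delta n,\delta n_0,\delta\chi$ uniformly by $C\varepsilon^{3/2}$. In particular, no component $\psi_j$ vanishes.

We expand $e$ first in $\delta Y$ and then in $\delta m$, using $\partial_m^3e=O(\varepsilon)$, which follows from parity. The third-order remainder is at most

$$C\big(\varepsilon|\delta m|^3+\delta m^2|\delta Y|+\varepsilon^{3/2}|\delta Y|^2\big)\le C\varepsilon^{1/2}|\delta Z|_\varepsilon^2.$$

So $E$ itself is comparable to $\|\delta Z\|^2$. In the same way, $\mathcal R=De(Z)-De(Z^a)-D^2e(Z^a)\delta Z$ obeys

$$\begin{aligned}|\mathcal R_m|&\le C\big(\varepsilon\,\delta m^2+|\delta m||\delta Y|+|\delta Y|^2\big)\le C\varepsilon^{-1}|\delta Z|_\varepsilon^2,\\|\mathcal R_Y|&\le C\big(\delta m^2+|\delta Y|^2\big)\le C\varepsilon^{-2}|\delta Z|_\varepsilon^2.\end{aligned}\tag{S8}$$

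*Growth.* Differentiating $E$ gives

$$\dot E=\int\mathcal R\cdot\partial_tZ^a\,dx+\int\big[De(Z)-De(Z^a)\big]\cdot\partial_t\delta Z\,dx.$$

By (S7) and (S8), the first term is at most $C\varepsilon^3E$. In the second, the Hamiltonian part of $\partial_t\delta Z$ cancels because $\mathcal J$ is skew-adjoint. Only the defect remains, and its $L^2$ norm is $O(\varepsilon^{11/2})$. Using $|D^2e(Z^a)\delta Z|\le C|\delta Z|_\varepsilon$ and (S8), we obtain

$$\dot E\le C\varepsilon^3E+C\varepsilon^{11/2}E^{1/2}.\tag{S9}$$

If initially $\|\delta Z\|\le\varepsilon^{5/2}$, Gronwall's inequality gives $\|\delta Z\|\le C\varepsilon^{5/2}$ up to $T=T_1$. For small $\varepsilon$ this improves on the assumption $\|\delta Z\|\le\varepsilon^2$, which thus holds throughout. The solution stays smooth, since the fields remain bounded.

Finally, $\|\delta u\|_{L^2}\le C\varepsilon^{3/2}$ and the ring has length $O(1/\varepsilon)$, so $\oint|\delta u|\,dx=O(\varepsilon)$. The formula for $F_\perp$ now proves Lemma 1. ∎

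## Construction of the Ensembles

**Multi-Kink Solutions**

Choose distinct $\kappa_j\in[1,3]$, positions $x_j$ and a dilution factor $R$. For sets $S$ of indices, let

$$\tau=\sum_Sa_S\,e^{\sum_{j\in S}\eta_j},\qquad\eta_j=\kappa_j(X-Rx_j)+\kappa_j^3T,\qquad a_S=\prod_{i<j\in S}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2.$$

We use the following classical facts [22,23], which are algebraic identities and hold for complex parameters.

- The function $\mathcal U=2\partial_X^2\ln\tau$ solves $\mathcal U_T=\mathcal U_{XXX}+6\,\mathcal U\mathcal U_X$.
- Let $\hat\tau$ be $\tau$ with each $e^{\eta_j}$ multiplied by $(2\varkappa-\kappa_j)/(2\varkappa+\kappa_j)$. Then $\Psi=e^{\varkappa X+4\varkappa^3T}\hat\tau/\tau$ satisfies $\Psi_{XX}+\mathcal U\Psi=\varkappa^2\Psi$ and $\Psi_T=(4\varkappa^2+2\mathcal U)\Psi_X-\mathcal U_X\Psi$.

Eliminating $\mathcal U$, as in the Miura–Gardner transformation [24], shows that $y=\partial_X\ln(\hat\tau/\tau)$ solves $y_T=\partial_X(y_{XX}-6\varkappa y^2-2y^3)$. With $\varkappa=-B/(2\sqrt\lambda)$ and $y=\sqrt\lambda\,U$, this is (S3). The multiplier of $e^{\eta_j}$ becomes $e^{\sqrt\lambda\,\vartheta_j}$, where

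$$\vartheta_j=\frac{2}{\sqrt\lambda}\operatorname{artanh}\frac{\kappa_j\sqrt\lambda}{B}.$$

We take $B$ so large that $0<\vartheta_j\le\vartheta:=7/B$ and $\sqrt{|\lambda|}\,\vartheta\le1$.

After the shift $\eta_j\to\eta_j-\sqrt\lambda\,\vartheta_j/2$, the solution is $U=\partial_X\phi$ with

$$\phi=\frac12\int_{-1}^1\langle\vartheta_S\rangle_\sigma\,d\sigma,\qquad\vartheta_S=\sum_{j\in S}\vartheta_j.\tag{S10}$$

Here $\langle\cdot\rangle_\sigma$ is the normalized average over $S$ with weights $a_S\exp(\sum_{j\in S}\eta_j+\sigma\sqrt\lambda\,\vartheta_S/2)$. For $\lambda<0$ the weights are complex, but $\sigma\to-\sigma$ conjugates them, so $\phi$ is real. The case $\lambda=0$ follows by continuity.

From now on, $(x,t)$ are macroscopic coordinates, defined by $X=R(x-3t)$ and $T=Rt$. Then $\eta_j=R\kappa_j(x-x_j-V_jt)$ with $V_j=3-\kappa_j^2$.

Assume that no three lines $x=x_j+V_jt$ meet for $0\le t\le L$. By compactness there is an $r_0>0$ such that, at each point, at most two lines are closer than $r_0$. Up to relative errors $O(e^{-r_0R})$, at most four sets $S$ then contribute to (S10). They differ only in those two indices, and the phases of their weights differ by at most one radian.

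For large $R$, the normalization therefore never vanishes, and the normalized weights have total modulus below two. The $X$ derivatives of $\langle\vartheta_S\rangle_\sigma$ are joint cumulants of $\vartheta_S$ and $\sum_{j\in S}\kappa_j$, to which the common indices do not contribute. Hence, for large $R$,

$$\phi=\sum_j\vartheta_j\,\Theta(x-x_j-V_jt)+O(\vartheta),\qquad|\partial_X^lU|=O(\vartheta)\quad(l\le3),\tag{S11}$$

where $\Theta$ is the step function. The implied constants are absolute, and in particular independent of the number of kinks.

At a distance $D$ in $X$ outside the whole cloud, $U$ and its derivatives are $O(e^{-D})$, with constants independent of $R$.

**Closing the Ring**

Let $L\ge1$, $|x_j|\le L_1+L+1$ and $|V_j|\le2$, so that $\kappa_j^2\le5$. Consider the ring $|X|\le RL_2$ with

$$L_2=L_1+(C_0+7)L+2,$$

where $C_0$ is fixed below. Cut $U$ off smoothly within unit distance of the ends. For $T\le RL$, the cut-off function $U_c$ solves (S3) up to a defect of $H^2$ norm $O(e^{-(C_0+1)RL})$.

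Let $\tilde U$ be the periodic solution with the same initial data. It stays smooth as long as its $H^2$ norm is bounded [25]. The function $BU$ solves (S3) with coefficients $1$ and $\lambda/B^2$ in place of $B$ and $\lambda$. By (S11), it has three derivatives bounded by absolute constants.

We apply the $H^2$ energy estimate to $\Delta=B(\tilde U-U_c)$. The dispersive term drops out, and the term containing $\Delta_{XXX}\Delta_{XX}$ is integrated by parts. As long as $\|\Delta\|_{H^2}\le1$, this gives

$$\frac{d}{dT}\|\Delta\|_{H^2}\le C_0\|\Delta\|_{H^2}+O\big(e^{-(C_0+1)RL}\big),$$

with an absolute constant $C_0$. Thus $\|\Delta\|_{H^2}=O(e^{-RL})$ for $T\le RL$. As $R\to\infty$, the phase $\int^X\tilde U$ approaches $\phi$ uniformly, up to a function of time. Equation (S11) therefore holds on the ring as well.

**Proof of Theorem 1**

We may assume $L\ge1$. The parameters are chosen in the following order.

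*(i) Size.* Choose $L_1$ so large that $L/L_1\le\delta$.

*(ii) Finite ensemble.* Consider sums

$$\sum_{i=1}^IP_i(x-V_it),\tag{S12}$$

with polynomials $P_i$ and $V_i\in[-1,1]$. For $l+1$ distinct $V_i$, the powers $(x-V_it)^l$ span all homogeneous polynomials of degree $l$. The sums (S12) are therefore dense in the continuous functions on $[-L_1,L_1]\times[0,L]$.

That space is separable. Hence finitely many such sums approximate $\Phi$ uniformly within $\delta$, outside an event of probability $\delta$. They form the members of our ensemble, with the corresponding probabilities and a common list of $V_i$.

*(iii) Kinks.* Choose $M_i>0$ such that $P_i'+M_i>0$ on $|y|\le L_1+L$ for all members, and put $M=\sum_iM_i$. Choose $B$ so large that $I\vartheta\le\delta$.

Place kinks of velocity $V_i$ at the points of this interval where $P_i(y)+M_iy$ crosses a multiple of their phase jump $\vartheta_i$. The sum in (S11) then equals

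$$\sum_iP_i(x-V_it)+Mx+O(I\vartheta),\tag{S13}$$

up to a function of $t$. A sufficiently small generic change of positions and velocities makes all $\kappa_j$ distinct and removes triple crossings. It preserves (S13), because at any point it miscounts at most one kink per family.

*(iv) Ring.* Take $R$ large and pass to the ring. Choose $b=-M/R+O(1/(RL_2))$ so that the total winding lies in $2\pi\mathbb Z$. This cancels $Mx$, and the rounding changes phase differences over distances up to $L$ by $O(L/L_1)$.

*(v) Microscopic solution.* Apply Lemma 1 to every member, with one sufficiently small $\varepsilon$. Set $\ell_0=R/\varepsilon$ and $t_0=8cR/\varepsilon^3$, and translate each member by a uniformly random distance.

Global phases and translations drop out of the resulting correlator. The part of the ring outside $|x|\le L_1$ is a fraction $O(L/L_1)$ of the whole. Inside, the increments of $\Phi$ are stationary. This gives (3) with an error of at most an absolute constant times $\delta$, which suffices because $\delta$ is arbitrary.

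The statements on $n$, $|F_\perp|$, $F_z$ and on perturbations follow from Lemma 1. For finitely many fields, we apply steps (iii)–(v) to the union of their members.

For the field (4), we approximate $\varphi_0$ by polynomials and the integral by a Riemann sum with weights $G_i>0$. We can then take $P_i=G_i\varphi_0$ and $M_i=G_iM$. The kinks of velocity $V_i$ initially carry the winding density $G_i(M+\varphi_0')$, as stated in the main text. ∎

## Basins of the Fixed Points

Processes of the form (5) are standard in the theory of stable laws [26]. We use the identity

$$\Big\langle e^{i\int F\,d\mathcal L}\Big\rangle=e^{-\int\Lambda(F(y))\,dy}$$

for deterministic $F$. By the Lévy–Khintchine formula, $\Lambda(\xi)\ge\text{const}\,\xi^2$ near zero, with a positive constant, and

$$\sqrt{\Lambda(\xi+\xi')}\le\sqrt{\Lambda(\xi)}+\sqrt{\Lambda(\xi')}.\tag{S14}$$

**Exact Correlator**

We have $|K'(y)|\le C(1+|y|)^{\gamma-1}$ and $p(1-\gamma)>1$. An increment of $\varphi_0$ over a distance $r\le1$ thus has a characteristic exponent of at most $C|\xi r|^p$ for $|\xi r|\le1$. Its absolute moments of order $p'\in(1,p)$ are therefore $O(r^{p'})$. By Kolmogorov's criterion, $\varphi_0$ has a continuous version, so Theorem 1 applies to (4).

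Inserting (5) into (4) replaces $K$ by $K_t(x)=\int dV\,G(V)K(x-Vt)$. We write $K_t(x-y)-K_t(-y)$ as an integral of $K_t'$ and substitute $y=-Vt$. This gives

$$-\ln C_\Phi(x,t)=t\int dV\,\Lambda\big(xt^{\gamma-1}Q_{x,t}(V)\big),\tag{S15}$$

$$Q_{x,t}(V)=\int_0^1d\sigma\int dy\,\omega(y)\,Q\Big(V+\frac{\sigma x-y}{t}\Big).$$

The function $Q=K_0*G'$ is smooth and not constant. It is $O\big((1+|V|)^{\gamma-1}\big)$, as are its derivatives. For $1+|x|\le t$, it follows that

$$|Q_{x,t}-Q|+|Q_{x,t}'-Q'|\le C\,\frac{1+|x|}{t}\,(1+|V|)^{\gamma-1}.\tag{S16}$$

**Reduction to a Single Function**

Define $\Omega(\xi)=\int dV\,\Lambda(\xi Q(V))$. We show that the IC is attracted with exponent $\beta$ if and only if $1-\beta-\gamma=1/\mu>0$ and

$$\Omega(\xi)/|\xi|^\mu\to A\in(0,\infty)\qquad(\xi\to0).\tag{S17}$$

*A priori bound.* Suppose that the IC is attracted. Choose $x>0$ at which the limiting correlator is nonzero, and put $\xi=xt^{-(1-\beta-\gamma)}$. Then (S15), evaluated at distance $t^\beta x$, is bounded as $t\to\infty$.

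We restrict the integral to an interval on which $Q'\ne0$. By (S16), we may use $Q_{t^\beta x,t}$ as the integration variable there. For some fixed interval $[y_0,y_0+2h_0]$, we find

$$\int_{y_0}^{y_0+2h_0}\Lambda(\xi y)\,dy\le C/t.$$

By (S14), $\Lambda(\xi h)\le2\Lambda(\xi(y+h))+2\Lambda(\xi y)$. Averaging over $y\in[y_0,y_0+h_0]$ gives $\Lambda(\xi h)\le C/t$ for $0\le h\le h_0$.

If $1-\beta-\gamma\le0$, this forces $\Lambda$ to vanish near zero, which is excluded. Hence $1/\mu:=1-\beta-\gamma>0$. Since $1/t$ is proportional to $\xi^\mu$, we obtain

$$\Lambda(\xi)\le C|\xi|^\mu\quad\text{near }\xi=0.\tag{S18}$$

If instead (S17) is assumed, the same argument applied to $\Omega$ also yields (S18).

*Comparison.* Fix any $x$ and put $\xi=xt^{-1/\mu}$. By (S14) and Minkowski's inequality, followed by (S16) and (S18),

$$\begin{aligned}\Big|\sqrt{-\ln C_\Phi(t^\beta x,t)}-\sqrt{t\,\Omega(\xi)}\Big|^2&\le t\int dV\,\Lambda\big(\xi[Q_{t^\beta x,t}-Q]\big)\\&\le C_x\,t^{-(1-\beta)\mu}\int\frac{dV}{(1+|V|)^{(1-\gamma)\mu}}.\end{aligned}$$

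The last integral is finite because $(1-\gamma)\mu=1+\beta\mu>1$. The right-hand side therefore tends to zero.

Since $t\,\Omega(\xi)=|x|^\mu\,\Omega(\xi)/|\xi|^\mu$, attraction is equivalent to (S17). The limiting correlator is $e^{-A|x|^\mu}$, which gives (7).

**Proof of Theorem 2**

It remains to make (S17) explicit. Near zero, $\text{const}\,\xi^2\le\Omega(\xi)\le C|\xi|^p$, so (S17) requires $1<\mu\le2$.

Let $\mu=2$. As $\xi\to0$, the ratio $\Lambda(\xi)/\xi^2$ tends to half the variance of $\mathcal L(1)$, whether finite or infinite, and never exceeds this limit. Moreover, $Q\in L^2$ because $\gamma<1/2$. By dominated convergence and Fatou's lemma, (S17) holds exactly when the variance is finite. This is case (a).

Let $\mu<2$. The function $\Omega$ is itself the exponent of a symmetric infinitely divisible law. Its Lévy measure has the tail $\int dV\,N(h/|Q(V)|)$. The Gaussian part and the jumps smaller than one contribute only $O(\xi^2)$.

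To the remaining finite measure we apply Pitman's theorem [27]. It states that, for a finite symmetric measure $\Pi$ and $0<\mu<2$, the ratio $|\xi|^{-\mu}\int(1-\cos\xi h)\,\Pi(dh)$ has a finite nonzero limit as $\xi\to0$ if and only if $h^\mu\,\Pi(|\cdot|>h)$ has one as $h\to\infty$. This is case (b).

If $N(h)\sim\text{const}\,h^{-\mu}$, the same theorem gives $\Lambda(\xi)\sim\text{const}\,|\xi|^\mu$. Equation (S17) then follows by dominated convergence.

Finally, given $(\beta,\mu)\in(0,1)\times(1,2]$, take $\gamma=1-\beta-1/\mu\in(-1,1/2)$ and $\Lambda=|\xi|^\mu$. The standing assumption holds with $p=\mu$, and (S17) holds with $A=\int|Q|^\mu$. ∎
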